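\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[A short proof of a Liouville theorem]{A short proof of the Liouville theorem for the heterogeneous distortion inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kangasniemi and Onninen proved that an entire solution of $|Df|^n\le KJ_f+\sigma^n|f|^n$ that tends to zero at infinity vanishes identically, provided that $\sigma\in L^{n-\eps}\cap L^{n+\eps}$. We give a two-page proof from textbook facts. It does not use the continuity of $f$, the absence of zeros, or a logarithm of $f$. It needs only $\sigma\in L^{n-\eps}\cap L^n$.
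\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$ and $1\le K<\infty$. We consider maps $f\in W^{1,n}_\loc(\R^n,\R^n)$ that satisfy the \emph{heterogeneous distortion inequality}
\begin{equation}\label{eq:main}
|Df|^n\le KJ_f+\sigma^n|f|^n\qquad\text{a.e. in }\R^n.
\end{equation}
Here $|Df|$ is the operator norm, $J_f=\det Df$, and $\sigma\ge0$.

\begin{thm}\label{thm:main}
Let $f\in W^{1,n}_\loc(\R^n,\R^n)$ satisfy \eqref{eq:main} with $\sigma\in L^q(\R^n)\cap L^n(\R^n)$ for some $0<q<n$. If $f(x)\to0$ as $|x|\to\infty$, then $f=0$ a.e.
\end{thm}

\subsection*{Known results}
For $\sigma\in L^{n-\eps}\cap L^{n+\eps}$, Astala, Iwaniec and Martin proved this in the plane \cite[Theorem 8.5.1]{AIM} and asked about higher dimensions. Kangasniemi and Onninen answered the question in \cite[Theorem 1.3]{KO1}, with a proof corrected in \cite{KO2}. Since $L^{n-\eps}\cap L^{n+\eps}\subset L^n$, Theorem~\ref{thm:main} contains their theorem.

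Their proof supposes that $f\not\equiv0$ and has four stages.
\begin{enumerate}
\item[(i)] The map $f$ is H\"older continuous \cite[Theorem 1.1]{KO1}.
\item[(ii)] An analysis of $J_f$ on the sublevel sets of $|f|$ gives $|Df|/|f|\in L^n$. A Morrey estimate for $\log|f|$ then shows that $f$ has no zeros \cite[Theorem 1.2]{KO1}.
\item[(iii)] The map $h=(\log|f|,f/|f|)$ into $\R\times\Sph^{n-1}$ satisfies
\[
\int|Dh|^n\log^n\Bigl(1+\frac1{M|Dh|}\Bigr)<\infty,
\]
where $M$ is the maximal operator \cite[Lemma 7.2]{KO2}. This replaces the claim of \cite[Lemma 7.2]{KO1} that $|Dh|\in L^p$ for some $p<n$, whose proof was flawed.
\item[(iv)] A chain of balls with bounded overlap shows that $\log|f|$ cannot tend to $-\infty$ \cite{KO2}.
\end{enumerate}
We know of no other proof for $n\ge3$. The nonvanishing theorem in (ii) was extended to variable $K$ in \cite{KOZ}. Recently Kangasniemi and Zhu \cite[Theorems 1.7 and 1.8]{KZ} showed that bounded solutions with $\sigma\in L^{n-\eps}\cap L^{n+\eps}$ always have a limit at infinity, so that for them decay along one sequence suffices. Their argument reuses the estimate in (iii) and refines (iv).

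\subsection*{What is new}
We work with $f$ itself and compare two growth rates for the measure $\mu(t)=|\{|f|>t\}|$ as $t\to0$.
\begin{itemize}
\item Since $\sigma\in L^q\cap L^n$, we have $|Df|\in L^p$ for some $p<n$. Hence $\mu(t)$ grows at most like a power of $1/t$.
\item Since $\sigma\in L^n$, we have $\mu(2t)/\mu(t)\to0$ unless $f=0$. Hence $\mu(t)$ grows faster than every power of $1/t$.
\end{itemize}
Both rates come from one application of the Sobolev inequality, in \eqref{eq:key} below. This removes the continuity theorem, the nonvanishing theorem, the manifold-valued map, the logarithmic estimate and the chain of balls. It also removes the hypothesis $\sigma\in L^{n+\eps}$. As a by-product we obtain the $L^p$ estimate that was withdrawn in \cite{KO2} (Corollary~\ref{cor:h}).

We keep two ingredients of the earlier proof, and prove both here. The first is the identity in Lemma~\ref{lem:J}(b), whose use in this problem comes from \cite{KO1}. The second is Lipschitz truncation \cite{AF}, used below the natural exponent as by Lewis \cite{L}, Faraco and Zhong \cite{FZ}, and in \cite{KO2}. It leads to \eqref{eq:weighted}, a truncated form of an inequality of Iwaniec and Sbordone \cite{IS}. The introduction of \cite{KO1} notes that Hodge theory offers $L^p$ estimates for $Df$, but that they alone appear insufficient for the theorem. Our last step, a level set iteration in the spirit of De Giorgi, supplies what was missing.

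\section{Standard tools}

Integrals and norms are over $\R^n$ unless indicated, and $C$ denotes constants depending only on $n$. Apart from the inequalities of H\"older and Hadamard, we use the following facts. See \cite{EG,S}, and \cite{H} for the inequality in (T4).

\begin{enumerate}
\item[(T1)] Two Sobolev maps have the same derivative a.e.\ on the set where they agree. If $P$ is $1$-Lipschitz and $f\in W^{1,n}_\loc$, then $P\circ f\in W^{1,n}_\loc$ and $|D(P\circ f)|\le|Df|$ a.e.
\item[(T2)] If $G\in W^{1,n}_\loc(\R^n,\R^n)$ has a compactly supported component, then $\int J_G=0$. (Mollify and apply Stokes' theorem.)
\item[(T3)] For $0\le\varphi\in L^1$, the Hardy--Littlewood maximal function satisfies $\varphi\le M\varphi$ a.e.\ and $|\{M\varphi>\lambda\}|\le C\lambda^{-1}\int\varphi$.
\item[(T4)] If $u\in W^{1,1}_\loc(\R^n)$, then for $x,y$ outside a null set
\[
|u(x)-u(y)|\le C|x-y|\bigl(M|\nabla u|(x)+M|\nabla u|(y)\bigr).
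\]
So, by McShane's extension theorem, $u$ agrees a.e.\ on $\{M|\nabla u|\le\lambda\}$ with a $C\lambda$-Lipschitz function on $\R^n$. This function can be taken bounded if $u$ is bounded.
\item[(T5)] If $1\le p<n$, $1/p^*=1/p-1/n$ and $v\in W^{1,p}(\R^n)$, then $\|v\|_{p^*}\le S\|\nabla v\|_p$, where $S=S(n,p)$.
\end{enumerate}

\section{Integrals of the Jacobian}

In this section $f\in W^{1,n}_\loc(\R^n,\R^n)$ is arbitrary and $g=|Df|$.

For $t>0$, let $P_t(y)=ty/\max(t,|y|)$ be the nearest-point projection onto the closed ball of radius $t$. It is $1$-Lipschitz. The map $F=P_t\circ f$ satisfies
\begin{equation}\label{eq:proj}
|DF|\le g,\qquad J_F=\one_{\{|f|\le t\}}J_f\qquad\text{a.e.}
\end{equation}
This follows from (T1). Indeed, $F=f$ on $\{|f|\le t\}$. On $\{|f|>t\}$ we have $|F|^2=t^2$, so $(DF)^TF=0$ and $DF$ is singular a.e.\ there.

Fix $\eta\in C_c^\infty(\R^n,[0,1])$ equal to $1$ on the unit ball, and put $\eta_R(x)=\eta(x/R)$. The norm $\|\nabla\eta_R\|_n$ does not depend on $R$. If $f$ is bounded, then (T2) applied to $(\eta_R^nf_1,f_2,\dots,f_n)$ and H\"older's inequality give
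\begin{equation}\label{eq:cacc}
\Bigl|\int\eta_R^nJ_f\Bigr|\le n\int|f|\,|\nabla\eta_R|\,(\eta_Rg)^{n-1}
\le C\|f\|_\infty\|\eta_Rg\|_{L^n(\{|x|>R\})}^{n-1}.
\end{equation}

\begin{lem}\label{lem:J}
Suppose that $f$ is bounded and $g\in L^n(\R^n)$. Then for all $t,\lambda>0$:
\begin{enumerate}
\item[(a)] $\displaystyle\int J_f=0$;
\item[(b)] $\displaystyle\int_{\{|f|\le t\}}J_f=0$;
\item[(c)] $\displaystyle\int_{\{g\le\lambda\}}J_f\le C_0\,\lambda\int_{\{g>\lambda\}}g^{n-1}$, where $C_0=C_0(n)\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), let $R\to\infty$ in \eqref{eq:cacc}, noting that $|J_f|\le g^n\in L^1$. For (b), apply (a) to $P_t\circ f$ and use \eqref{eq:proj}.

For (c), let $E=\{M(g\one_{\{g>\lambda\}})>\lambda\}$. By (T3), and since $n\ge2$,
\begin{equation}\label{eq:E}
\lambda^{n-1}|E|\le C\lambda^{n-2}\int_{\{g>\lambda\}}g\le C\int_{\{g>\lambda\}}g^{n-1}<\infty.
\end{equation}
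Outside $E$ we have $g\le\lambda$ a.e., and also $Mg\le\lambda+M(g\one_{\{g>\lambda\}})\le2\lambda$. By (T4), there is a bounded $C\lambda$-Lipschitz function $u$ with $u=f_1$ a.e.\ outside $E$.

Put $F=(u,f_2,\dots,f_n)$. Then $F$ is bounded, $DF=Df$ a.e.\ outside $E$, and $|DF|\le g+C\lambda\one_E\in L^n$. Hence $\int J_F=0$ by (a). The functions $\one_{\{g\le\lambda\}}J_f$ and $J_F$ agree a.e.\ outside $E$, and both are at most $C\lambda g^{n-1}$ in absolute value. Therefore
\begin{align*}
\int_{\{g\le\lambda\}}J_f=\int_E\bigl(\one_{\{g\le\lambda\}}J_f-J_F\bigr)
&\le C\lambda\int_Eg^{n-1}\\
&\le C\lambda\Bigl(\lambda^{n-1}|E|+\int_{\{g>\lambda\}}g^{n-1}\Bigr),
\end{align*}
and \eqref{eq:E} gives (c).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We may assume that $f$ is bounded. Indeed, by (T1) and \eqref{eq:proj}, the map $P_1\circ f$ satisfies \eqref{eq:main} with $\sigma+|Df|\one_{\{|f|>1\}}$ in place of $\sigma$. This function lies in $L^q\cap L^n$ because the set $\{|f|>1\}$ is bounded. Moreover, $P_1\circ f$ tends to $0$ at infinity and has the same zeros as $f$. As before, write $g=|Df|$.

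\subsection*{Step 1: $g\in L^n$}
By \eqref{eq:main} and \eqref{eq:cacc}, the finite numbers $X_R=\|\eta_Rg\|_n$ satisfy
\[
X_R^n\le CK\|f\|_\infty X_R^{n-1}+\|f\|_\infty^n\|\sigma\|_n^n.
\]
So they are bounded independently of $R$. Thus $g\in L^n$, and Lemma~\ref{lem:J} applies.

\subsection*{Step 2: $g\in L^p$ for some $p\in(1,n)$}
Let
\[
\delta=\min\Bigl(n-q,\frac1{4KC_0}\Bigr),\qquad p=n-\delta,\qquad \tau=\bigl(g^n-KJ_f\bigr)_+^{1/n}.
\]
By \eqref{eq:main} we have $\tau\le\|f\|_\infty\sigma$, so $\tau\in L^p$. Since $|J_f|\le g^n$, we also have $\tau\le(1+K)g$.

For $s>0$, consider the bounded weight
\[
w=\max(g,s)^{-\delta}=\int_s^\infty\one_{\{g\le\lambda\}}\,\delta\lambda^{-1-\delta}\,d\lambda .
\]
Multiply Lemma~\ref{lem:J}(c) by $\delta\lambda^{-1-\delta}$ and integrate over $\lambda>s$. Fubini's theorem applies because $J_f\in L^1$, and it gives
\begin{equation}\label{eq:weighted}
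\int wJ_f\le\frac{C_0\delta}{1-\delta}\int_{\{g>s\}}g^{n-\delta}\le\frac1{2K}\int wg^n.
\end{equation}
Now $g^n\le KJ_f+\tau^n$, and $\tau\le(1+K)g$ implies $w\tau^n\le(1+K)^\delta\tau^p$. Hence
\[
\int wg^n\le\frac12\int wg^n+(1+K)^\delta\int\tau^p.
\]
The integral $\int wg^n\le s^{-\delta}\int g^n$ is finite, so the first term on the right can be absorbed. Letting $s\downarrow0$, we obtain by monotone convergence
\begin{equation}\label{eq:Lp}
\int g^p\le2(1+K)^\delta\int\tau^p<\infty.
\end{equation}

\subsection*{Step 3: $f=0$}
For $t>0$, put
\[
A_t=\{t<|f|\le2t\},\qquad m(t)=t\,\bigl|\{|f|>t\}\bigr|^{1/p^*}.
\]
The set $\{|f|>t\}$ is bounded, so $m(t)<\infty$. Lemma~\ref{lem:J}(b), applied at $t$ and at $2t$, gives $\int_{A_t}J_f=0$. Integrating \eqref{eq:main} over $A_t$, we get
\begin{equation}\label{eq:band}
\|g\|_{L^n(A_t)}\le2t\,\|\sigma\|_{L^n(A_t)}.
\end{equation}
The function $v=\min\bigl((|f|-t)_+,t\bigr)$ has bounded support, equals $t$ on $\{|f|>2t\}$, and satisfies $|\nabla v|\le g\one_{A_t}$ a.e.\ by (T1). In particular $v\in W^{1,p}(\R^n)$ and $m(2t)\le2\|v\|_{p^*}$. By (T5), H\"older's inequality and \eqref{eq:band},
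\begin{equation}\label{eq:key}
m(2t)\le2S\|g\|_{L^p(A_t)}\le2S|A_t|^{1/p^*}\|g\|_{L^n(A_t)}\le4S\|\sigma\|_{L^n(A_t)}\,m(t).
\end{equation}

The first inequality in \eqref{eq:key} shows that $m$ is bounded by $2S\|g\|_p$, which is finite by Step~2. On the other hand, $\one_{A_t}\to0$ pointwise as $t\to0$, so $\|\sigma\|_{L^n(A_t)}\to0$ by dominated convergence. By \eqref{eq:key}, there is therefore $t_0>0$ such that $m(2t)\le\frac12m(t)$ for all $t\le t_0$. For such $t$ and every $k\ge1$,
\[
m(t)\le2^{-k}m(2^{-k}t)\le2^{1-k}S\|g\|_p .
\]
Thus $m(t)=0$ for all $t\le t_0$, which means that $f=0$ a.e. \qed

\section{A by-product}

The obstacle to an $L^p$ estimate in \cite{KO2} was that the term to be absorbed might be infinite, while a cut-off making it finite conflicted with the global maximal inequality. In Lemma~\ref{lem:J}(c), the weak-type inequality removes the maximal function at each level $\lambda$ before we integrate. Both sides of \eqref{eq:weighted} then carry the same bounded weight. This also restores the withdrawn estimate of \cite[Lemma 7.2]{KO1}, which is not needed for Theorem~\ref{thm:main}.

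\begin{cor}\label{cor:h}
Let $h\in W^{1,n}_\loc(\R^n,\R\times\Sph^{n-1})$ be continuous, with $|Dh|\in L^n(\R^n)$ and $|Dh|^n\le KJ_h+\sigma^n$ a.e. If $\sigma\in L^q(\R^n)\cap L^n(\R^n)$ with $0<q<n$, then for the exponent $p=n-\delta<n$ of Step~2,
\[
\int|Dh|^p\le2(1+K)^\delta\int\sigma^p<\infty.
\]
\end{cor}

\begin{proof}
The analogue of Lemma~\ref{lem:J}(a) is \cite[Lemma 2.4]{KO1}: every continuous $H\in W^{1,n}_\loc(\R^n,\R\times\Sph^{n-1})$ with $|DH|\in L^n$, bounded or not, has $\int J_H=0$. Write $h=(h_1,\theta)$ and $g=|Dh|$. The proof of Lemma~\ref{lem:J}(c) changes only the first, real-valued component. So it applies with $h_1$ in place of $f_1$ and $F=(u,\theta)$, for which $|J_F|\le|\nabla u|\,g^{n-1}$. Step~2 now gives \eqref{eq:Lp} with $\tau=(g^n-KJ_h)_+^{1/n}\le\sigma$.
\end{proof}

\end{document}
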